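\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\KK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\rr}{\mathfrak r}
\newcommand{\lf}{\mathfrak l}
\newcommand{\mf}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ad}{ad}
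\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Cartan Matrices of Semisimplified Lie Algebras]{Cartan Matrices of Semisimplified Lie Algebras in Odd Characteristic and a Counterexample to Kannan's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a Lie algebra with symmetrizable Cartan matrix $A$ in characteristic $p>2$, and let $e$ be the sum of the Chevalley generators along a suitable union of subdiagrams of type $A_{p-2}$. We study the semisimplification $\ov\g$ of $(\g,\ad e)$ in the Verlinde category $\Ver_p$. When $\g$ is finite-dimensional, we show that, apart from explicit exceptions in type $F_4$, it is the Lie superalgebra whose Cartan matrix is a Schur complement $\wt A$ of $A$. This removes the dimension hypothesis from a theorem of Kannan and extends that theorem to every odd characteristic. Kannan conjectured that for $p=3$, with no finiteness assumption, the Chevalley generators of $\ov\g$ generate the Lie superalgebra with Cartan matrix $\wt A$. We prove this in finite and affine type, and we disprove it in general with a simply laced diagram on $13$ nodes. There are similar counterexamples for every odd $p$, and they occur in the first degree in which a failure is possible.
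\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In characteristics $3$ and $5$, the list of finite-dimensional Lie superalgebras with indecomposable Cartan matrix in \cite{BGL} has entries with no counterpart over $\mathbb C$. Kannan \cite{Kan} obtained most of them from exceptional Lie algebras. A Lie algebra $\g$ with an element $e$ such that $(\ad e)^p=0$ is a Lie algebra in the category $\Rep\bal_p$ of $\KK[t]/(t^p)$-modules. Its semisimplification $\ov\g$ is a Lie algebra in the Verlinde category $\Ver_p$, which contains the super vector spaces.

The main theorem of \cite[\S3.6]{Kan} concerns $p=3$, a finite-dimensional $\g=\g(A)^{(1)}$, and a sum $e$ of Chevalley generators at suitable boundary nodes of the Dynkin diagram. It produces a smaller Cartan matrix $\wt A$, and states that $\ov\g\cong\g(\wt A)^{(1)}$ \emph{provided that the two sides have the same superdimension}. This hypothesis is checked there by computer, and it sometimes fails. Let $\s\subseteq\ov\g$ be the subalgebra generated by the images of the Chevalley generators. Kannan conjectured \cite[\S4.7]{Kan} that $\s$, modulo the central elements $[x,[x,x]]$ with $x$ odd, is isomorphic to $\g(\wt A)^{(1)}$ for every indecomposable symmetrizable $A$ with off-diagonal entries in $\{0,-1,-2\}$, whether or not $\g$ is finite-dimensional.

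In this paper, we remove the dimension hypothesis, extend the theorem to every odd characteristic, and settle the conjecture in the negative. We replace the boundary nodes by an \emph{admissible} set $\I$ of black nodes. This is a union of subdiagrams of type $A_{p-2}$ to which the remaining nodes are attached by minuscule weights (see \S\ref{admissible}). If $\J$ is the set of remaining nodes, then the new Cartan matrix is the Schur complement
\[
\wt A=A_{\J\J}-A_{\J\I}A_{\I\I}^{-1}A_{\I\J}.
\]
There is always a surjection $\s\to\g(\wt A)^{(1)}$. Our results, Theorems \ref{main} and \ref{counter}, are summarized in the following table.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Cartan matrix $A$ & $\s\cong\g(\wt A)^{(1)}$ & $\s=\ov\g$\\ \midrule
$F_4$, with $p=3$ and the short end node black & yes & no\\
all other cases with $\dim\g(A)<\infty$ & yes & yes\\
affine, with all entries greater than $-p$ & yes & not always\\
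any $A$, in degrees of size less than $p$ & yes & yes\\
the simply laced diagrams of \S\ref{diagrams} & no & no\\ \bottomrule
\end{tabular}
\end{center}

The size of a degree is defined in \S\ref{admissible}. Our counterexamples fail in a degree of size exactly $p$, so the fourth row is sharp for every $p$. One of them satisfies all the hypotheses of Kannan's conjecture, and in that example $\s$ is not isomorphic to $\g(\wt A)^{(1)}$ even if the gradings are ignored. The positive results cover the constructions of $\g(3,6)$ and $\mathfrak{el}(5;5)$, which need separate arguments in \cite{Kan}. They also produce the Brown Lie superalgebra $\mathfrak{brj}_{2;5}$ from $\mathfrak e_8$, which is one of the cases left open there. No computer calculations are used.

The closest earlier work after \cite{Kan} is that of Angiono, Plavnik and Sanmarco. In \cite{APS1} they semisimplify a finite-dimensional contragredient Lie algebra with respect to a single Chevalley generator, and obtain a lattice grading, a restricted root system and an invariant form. In \cite{APS2} they show that such examples are contragredient in a categorical sense, and that theory is developed further in \cite{ACEOPS}. When $p=3$ and there is one black node, the finite-dimensional part of our theorem overlaps with their results. For $p>3$ our nilpotent elements differ from theirs. We borrow the lattice grading and the use of the invariant form from \cite{APS1}, while the surjection onto $\g(\wt A)^{(1)}$ follows the argument of \cite{Kan}. Other approaches to the exceptional superalgebras, through nonassociative algebras, are given in \cite{DES,Sm}.

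The conjecture fails because semisimplification is not exact. A homogeneous component of $\g$ is the image of a map $\phi$ given by the invariant form, and the corresponding component of $\g(\wt A)^{(1)}$ is the image of $\ov\phi$. A vector can be killed by $\ov\phi$ and still survive in the semisimplification of the image of $\phi$. In finite and affine type, the roots of multiplicity one prevent this. In indefinite type there is enough freedom in the Dynkin diagram to make it happen.

\section{Contragredient Lie Superalgebras}\label{contra}

Throughout, $\KK$ is an algebraically closed field of characteristic $p>2$. We follow \cite[\S2]{Kan}, except that Cartan matrices have entries in $\KK$. A Lie superalgebra means a Lie algebra in $\sVec_\KK$, so for $p=3$ we do not assume that the \emph{cubes} $[x,[x,x]]$ of odd elements vanish. By the Jacobi identity, cubes are central and depend additively on $x$.

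Let $A=(a_{ij})$ be a matrix indexed by a finite set $N$ of nodes, each having a parity, and let $Q=\bigoplus_{i\in N}\Z\alpha_i$. A \emph{model} of $A$ is a $Q$-graded Lie superalgebra $\mathfrak a$ generated by elements $e_i,f_i,h_i$ of degrees $\alpha_i,-\alpha_i,0$, where $e_i,f_i$ have the parity of $i$, the $h_i$ are linearly independent, and
\[
[e_i,f_j]=\delta_{ij}h_i,\qquad [h_i,e_j]=a_{ij}e_j,\qquad [h_i,f_j]=-a_{ij}f_j,\qquad [h_i,h_j]=0.
\]
A model has the usual triangular decomposition $\mathfrak n^-\oplus\h\oplus\mathfrak n^+$, and a largest graded ideal $\rr(\mathfrak a)$ that meets $\h$ trivially. This ideal contains the cubes. The quotient $\mathfrak a/\rr(\mathfrak a)$ does not depend on the model, and it is the contragredient Lie superalgebra $\g(A)^{(1)}$. Rescaling the rows of $A$ does not change it. In $\g(A)^{(1)}$ we have
\begin{equation}\label{nondeg}
x\in\mathfrak n^+\text{ and }[f_i,x]=0\text{ for all }i\quad\Longrightarrow\quad x=0,
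\end{equation}
and similarly for $\mathfrak n^-$.

From now on, $A$ is purely even and symmetrizable over $\KK$, and $\g=\g(A)^{(1)}$. In particular, $a_{ij}=0$ if and only if $a_{ji}=0$. The Chevalley involution $\sigma$ of $\g$ exchanges $e_i$ with $-f_i$. There is an invariant symmetric bilinear form on $\g$ that pairs $\g_\gamma$ perfectly with $\g_{-\gamma}$ for $\gamma\ne0$, and for which $\g_\gamma\perp\g_{\gamma'}$ if $\gamma+\gamma'\neq0$. The construction of this form in \cite[Theorem 2.2]{Kac} does not depend on the characteristic. If $A$ is symmetric, we normalize it by $(e_i,f_i)=1$.

\begin{lem}\label{levi}
Let $M\subset N$ and $j\notin M$. The subalgebra $\g_M$ generated by the $e_i,f_i$ with $i\in M$ is $\g(A_{MM})^{(1)}$. The sum $V$ of the $\g_\gamma$ with $\gamma\in\alpha_j+\Z M$ is the graded-simple $\g_M$-module with lowest weight vector $e_j$. The form identifies $V^-=\sigma(V)$ with its graded dual, and $e_j\otimes f_j$ generates $V\otimes V^-$.
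\end{lem}

\begin{proof}
The first claim follows from \eqref{nondeg}, since $f_k$ commutes with $e_i$ for $k\notin M$ and $i\in M$. The modules $V$ and $V^-$ are generated by $e_j$ and $f_j$. A proper graded submodule of $V$ is orthogonal to $f_j$, hence to $V^-$, and so is zero. Finally, applying the $f_i$ to $e_j\otimes f_j$ gives $e_j\otimes V^-$, and applying the $e_i$ to this gives everything.
\end{proof}

\begin{lem}\label{semicont}
If $A$ is the reduction of an integer matrix $A'$, then $\dim\g_\gamma$ is at most the multiplicity of $\gamma$ in the complex Lie algebra $\g(A')$, for every $\gamma\ne0$.
\end{lem}

\begin{proof}
Let $\gamma>0$. Bracket a Lie monomial of degree $\gamma$ in the $e_i$ with a sequence of $f_i$ of total degree $-\gamma$, and expand the result in the $h_i$. The coefficients form an integer matrix. By \eqref{nondeg}, the two multiplicities are its ranks over $\KK$ and over $\mathbb C$.
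\end{proof}

We also need the classification of Weisfeiler and Kac \cite{WK}, as completed by Skryabin \cite{Skr}. See \cite{BGL} for the list and \cite{AA} for the roots. We write $n_1n_2\cdots$ for $\sum n_i\alpha_i$.

\begin{thm}\label{class}
Suppose that $A$ is indecomposable and $\dim\g<\infty$. Up to reordering the nodes and rescaling the rows, either $A=(0)$, or $A$ is the reduction of a Cartan matrix of finite type (other than $G_2$ if $p=3$), or $p=3$ and $A$ is one of the following matrices of Brown algebras:
\[
\begin{array}{ll}
\text{matrix}&\text{positive roots}\\[2pt]
\left(\begin{smallmatrix}2&-1\\a&2\end{smallmatrix}\right)\ (a\notin\mathbb F_3),\quad\left(\begin{smallmatrix}2&-1\\-1&0\end{smallmatrix}\right)&10,\,01,\,11,\,12\\[6pt]
\left(\begin{smallmatrix}2&-1&0\\-1&2&-1\\0&-1&0\end{smallmatrix}\right)&
\begin{array}{@{}l}100,\,010,\,001,\,110,\,011,\,012,\,111,\\112,\,122,\,123,\,124,\,134,\,234\end{array}\\[12pt]
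\left(\begin{smallmatrix}2&-1&0\\-2&2&-1\\0&-1&0\end{smallmatrix}\right)&
\begin{array}{@{}l}100,\,010,\,001,\,110,\,120,\,011,\,012,\\111,\,121,\,112,\,122,\,132,\,232\end{array}
\end{array}
\]
In every case, all roots have multiplicity one.
\end{thm}

\section{Constructing Lie Superalgebras from Admissible Sets of Nodes}

In this section, we describe the construction and prove the positive results.

\subsection{The Verlinde Category}
Let $J_n$ be the Jordan block of size $n\le p$ in $\Rep\bal_p$. We denote the semisimplification functor $\Rep\bal_p\to\Ver_p$ by an overline, and we apply it to graded objects one degree at a time. We use the following facts (cf.\ \cite{Ost} and \cite[\S3.2]{Kan}). The functor is linear and symmetric monoidal. It therefore preserves Lie algebra structures, invariant forms, perfect pairings and direct summands. It kills $J_p$, and it sends $J_1$ and $J_{p-1}$ to the even and odd lines of the subcategory $\sVec_\KK\subseteq\Ver_p$.

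\subsection{Admissible Sets}\label{admissible}
Let $N=\I\sqcup\J$. We call the nodes in $\I$ \emph{black} and those in $\J$ \emph{white}. The set $\I$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item The matrix $A_{\I\I}$ is a direct sum of Cartan matrices of type $A_{p-2}$. We call the components \emph{strings}, and number each string $C$ as $c_1,\dots,c_{p-2}$, starting from either end.
\item For each white node $j$ and each string $C$, at most one of the entries $a_{c_sj}$ is nonzero, and a nonzero entry equals $-1$. We let $s_C(j)$ be its position $s$, and put $s_C(j)=0$ if there is none.
\end{enumerate}
For $p=3$, this says that the black nodes are pairwise non-adjacent, and that their rows have $2$ on the diagonal and $0$ or $-1$ elsewhere. The sets of boundary nodes used in \cite{Kan} are admissible.

Fix an admissible set $\I$, and define
\begin{equation}\label{schur}
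e=\sum_{c\in\I}e_c,\qquad \wt A=A_{\J\J}-A_{\J\I}A_{\I\I}^{-1}A_{\I\J},\qquad \mathrm{par}(j)=\sum_Cs_C(j)\bmod 2 .
\end{equation}
The matrix $A_{\I\I}$ is invertible, since each string has determinant $p-1$. In the situation of \cite{Kan}, the correction term only changes the diagonal entry at the neighbor of each black node, from $2$ to $2-\frac12=0$. So $\wt A$ is the matrix defined there.

Let $\wt Q=Q/\Z\I$, with basis $\wt\alpha_j$ for $j\in\J$. For $\beta\in\wt Q$, let $\g[\beta]$ be the sum of the $\g_\gamma$ with $\gamma$ lying over $\beta$. The \emph{size} of $\beta=\pm\sum b_j\wt\alpha_j$, where all $b_j\ge0$, is
\[
\|\beta\|=\max_C\sum_{j\in\J}b_j\,s_C(j).
\]
In the situation of \cite{Kan}, this is the largest coefficient of an odd simple root in $\pm\beta$.

By Lemma \ref{levi}, $\lf=\g_\I$ is a direct sum of copies of $\fsl_{p-1}$. We always let the subalgebra of a path $c_1,\dots,c_{n-1}$ act on the basis $v_1,\dots,v_n$ of $\KK^n$ by $e_{c_s}v_s=v_{s+1}$ and $f_{c_s}v_{s+1}=v_s$. The same lemma gives
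\[
V_j:=\g[\wt\alpha_j]\cong\bigotimes_C\ext^{s_C(j)}\KK^{p-1},\qquad V_j^-:=\g[-\wt\alpha_j]\cong V_j^*.
\]
The $V_j$ generate the sum of the $\g[\beta]$ with $\beta>0$, so every $\g[\beta]$ is finite-dimensional. The element $e$ acts on each $\KK^{p-1}$ as $J_{p-1}$. Hence the derivation $(\ad e)^p$ kills $\g[0]$ and all $V_j$ and $V_j^-$, so it is zero. We obtain a $\wt Q$-graded Lie algebra $\ov\g$ in $\Ver_p$, with components $\ov\g_\beta=\ov{\g[\beta]}$. It has an invariant form that pairs $\ov\g_\beta$ perfectly with $\ov\g_{-\beta}$ for $\beta\neq0$.

\subsection{Minuscule Modules}
Lift the black rows of $A$ to $\Z$, with $2$ on the diagonal and $0$ or $-1$ elsewhere. Each $\gamma\in Q$ then has an integral weight $(\langle\gamma,\alpha_c^\vee\rangle)_{c\in\I}$ for $\lf$. Our $\lf$-modules and their morphisms will be graded by these weights. The \emph{minuscule} modules are the simple modules $\bigotimes_C\ext^{k_C}\KK^{p-1}$ with $0\le k_C\le p-2$, including the trivial module. Each coset of the root lattice of $\lf$ contains the weights of exactly one of them.

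For $\beta\in\wt Q$, let $\Lambda_\beta$ be the minuscule module for the coset determined by $\beta$. Let $\widehat\beta\in Q$ be the unique lift of $\beta$ whose weight is the lowest weight of $\Lambda_\beta$. For example, the lift of $\wt\alpha_j$ is $\alpha_j$.

\begin{lem}\label{minus}
Let $\Lambda$ and $\Lambda'$ be minuscule, and let $\Lambda''$ be the minuscule module whose weights lie in the same coset as those of $\Lambda\otimes\Lambda'$.
\begin{enumerate}
\item If $\Lambda=\bigotimes_C\ext^{k_C}\KK^{p-1}$, then $\ov\Lambda$ is a line of parity $\sum k_C$.
\item The spaces $\Hom(\Lambda\otimes\Lambda',\Lambda'')$ and $\Hom(\Lambda'',\Lambda\otimes\Lambda')$ are one-dimensional. Their nonzero elements are split, and become isomorphisms in $\Ver_p$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k<p$, the $k$-th exterior power is the image of the antisymmetrizer. This idempotent acts as the identity on the $k$-th tensor power of an odd line, which proves (1).

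For (2), we first show that $\Lambda''$ is a direct summand of $\Lambda\otimes\Lambda'$. It suffices to treat one string. If $a+b\le p-1$, the composite $\ext^{a+b}\to\ext^a\otimes\ext^b\to\ext^{a+b}$ is the nonzero scalar $\binom{a+b}{a}$. If $a+b>p-1$, apply this to the duals. Next, $\Lambda\otimes\Lambda'$ is generated by the tensor product of a lowest and a highest weight vector, and the weight spaces of $\Lambda''$ are one-dimensional. So the first space has dimension one, and by duality so does the second. Finally, both $\ov{\Lambda\otimes\Lambda'}$ and $\ov{\Lambda''}$ are lines.
\end{proof}

For a submodule $M\subseteq\g[\beta]$, let $\langle M\rangle$ be the image of $\ov M\to\ov\g_\beta$. This can be zero when $\ov M$ is not. For minuscule submodules $\Lambda\subseteq\g[\beta]$ and $\Lambda'\subseteq\g[\beta']$, let $\Lambda*\Lambda'$ be the image under the bracket of the unique minuscule submodule of $\Lambda\otimes\Lambda'$. It is minuscule or zero. By Lemma \ref{minus},
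\begin{equation}\label{star}
[\langle\Lambda\rangle,\langle\Lambda'\rangle]=\langle\Lambda*\Lambda'\rangle,\qquad \sigma(\Lambda*\Lambda')=\sigma(\Lambda)*\sigma(\Lambda').
\end{equation}
The second identity holds because twisting by $\sigma$ takes each minuscule module to its dual.

\subsection{Main Theorem}
Let $\s\subseteq\ov\g$ be the subalgebra generated by the lines $\ov{V_j}$ and $\ov{V_j^-}$. It lies in $\sVec_\KK$. The algebra denoted $\ov{\g(A)^{(1)}}^{gen}$ in \cite{Kan} is the quotient of $\s$ by the cubes. We begin with four supporting lemmas.

\begin{lem}\label{model}
The Lie superalgebra $\s$ is a model of $\wt A$, with the parities \eqref{schur}, and $\s_0=\ov\g_0$.
\end{lem}

\begin{proof}
For $j\in\J$, put $z_j=h_j-\sum_{c\in\I}(A_{\J\I}A_{\I\I}^{-1})_{jc}h_c$. These elements are linearly independent and commute with $\lf$, and $z_j$ acts on $V_k$ by the scalar $\wt a_{jk}$. If $\z$ is their span, then $\g[0]=\lf\oplus\z$. Since $\mathfrak{gl}_{p-1}=\KK\oplus\fsl_{p-1}$ semisimplifies to a line, we have $\ov\lf=0$ and $\ov\g_0=\z$.

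The composite $V_j\otimes V_j^-\to\g[0]\to\z$ is $\lf$-invariant and sends the generator $e_j\otimes f_j$ to $z_j$. So it is $z_j$ times a perfect pairing, and it remains so in $\Ver_p$. We can therefore choose basis vectors $\wt e_j\in\ov{V_j}$ and $\wt f_j\in\ov{V_j^-}$ with $[\wt e_j,\wt f_j]=z_j$. For $j\ne k$, the grading gives $[\wt e_j,\wt f_k]=0$. The parities are given by Lemma \ref{minus}.
\end{proof}

From now on we write $\rr=\rr(\s)$, so that $\s/\rr\cong\g(\wt A)^{(1)}$.

\begin{lem}\label{radical}
For $\beta\ne0$, we have $\rr_\beta=\{x\in\s_\beta:(x,\s_{-\beta})=0\}$.
\end{lem}

\begin{proof}
Call the right-hand side $\rr'_\beta$. Both sides vanish for $\beta=\pm\wt\alpha_j$, because $[\wt e_j,\wt f_j]\neq0$ and $(\wt e_j,\wt f_j)\ne0$. It follows by invariance that $\bigoplus_{\beta\ne0}\rr'_\beta$ is stable under the generators. So it is an ideal, and it lies in $\rr$. Conversely, let $x\in\rr_\beta$ with $\beta>0$ not simple. The space $\s_{-\beta}$ is spanned by elements $[\wt f_j,y]$, and $(x,[\wt f_j,y])=([x,\wt f_j],y)$ is zero by induction on the height. The case $\beta<0$ is the same.
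\end{proof}

\begin{lem}\label{multone}
Suppose that $\beta\ne0$ and $\dim\g_{\widehat\beta}\le1$. Then $\rr_\beta=0$, and $\langle\Lambda\rangle\ne0$ for every minuscule submodule $\Lambda\subseteq\g[\beta]$.
\end{lem}

\begin{proof}
A minuscule submodule $\Lambda\subseteq\g[\beta]$ is generated by its lowest weight space, which must be $\g_{\widehat\beta}$. So there is at most one such $\Lambda$. Since $\sigma(\Lambda)$ contains $\g_{-\widehat\beta}$, the form is nonzero on $\Lambda\times\sigma(\Lambda)$, and so it is a perfect pairing of these simple modules. Hence $\langle\Lambda\rangle$ and $\langle\sigma(\Lambda)\rangle$ are lines that pair nontrivially.

Now suppose that $\s_\beta\ne0$, say with $\beta>0$. By \eqref{star}, $\s_\beta$ is spanned by the spaces $\langle V_{j_1}*(V_{j_2}*\cdots*V_{j_k})\rangle$. So $\Lambda$ is such a product and $\s_\beta=\langle\Lambda\rangle$. Then $\sigma(\Lambda)$ is the corresponding product of the $V_j^-$, which gives $\langle\sigma(\Lambda)\rangle\subseteq\s_{-\beta}$. Lemma \ref{radical} now shows that $\rr_\beta=0$.
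\end{proof}

\begin{lem}\label{gener}
\leavevmode
\begin{enumerate}
\item If $\g[\beta]$, $\g[\beta']$ and $\g[\beta+\beta']$ are minuscule and $[\g[\beta],\g[\beta']]\ne0$, then $[\ov\g_\beta,\ov\g_{\beta'}]=\ov\g_{\beta+\beta'}$.
\item Suppose that all roots of $\g$ have multiplicity one, and that $|\langle\gamma,\alpha^\vee\rangle|\le1$ for every root $\gamma\notin\Z\I$ of $\g$ and every root $\alpha$ of $\lf$. Then $\s=\ov\g$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from Lemma \ref{minus}. For (2), let $\beta\ne0$ with $\g[\beta]\ne0$. By hypothesis, the weights of $\g[\beta]$ are weights of $\Lambda_\beta$, and each occurs once. Let $v$ be a lowest weight vector of a simple submodule, with weight $\mu$. If $\langle\mu,\alpha_c^\vee\rangle=1$, then $f_ce_cv=-v$, so $e_cv$ is a nonzero vector whose weight pairs to $3$ with $\alpha_c^\vee$. This is excluded, so $\mu$ is the lowest weight of $\Lambda_\beta$. Comparing dimensions gives $\g[\beta]\cong\Lambda_\beta$. (For simply laced types, compare \cite{ABS}.) If $\beta>0$ is not simple, then $[V_j,\g[\beta-\wt\alpha_j]]\ne0$ for some $j$. So (1) gives $\ov\g_\beta\subseteq\s$ by induction on the height. Negative degrees are treated in the same way.
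\end{proof}

\begin{thm}\label{main}
Let $A$ be purely even and symmetrizable, and let $\I$ be admissible. The surjection $\s\to\g(\wt A)^{(1)}$ has the following properties.
\begin{enumerate}
\item Suppose that $A$ is indecomposable and $\dim\g<\infty$. Then $\s\cong\g(\wt A)^{(1)}$. Moreover,
\[
\ov{\g(A)^{(1)}}=\s\cong\g(\wt A)^{(1)}
\]
unless $p=3$, $A$ has type $F_4$, and the short end node is black. In that case $\s\ne\ov\g$.
\item Suppose that $A$ is the reduction of a generalized Cartan matrix of affine type whose entries are all greater than $-p$. Then $\s\cong\g(\wt A)^{(1)}$.
\item For any $A$, if $\|\beta\|<p$, then $\ov\g_\beta=\s_\beta\cong\g(\wt A)^{(1)}_\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) All roots have multiplicity one, so $\rr=0$ by Lemma \ref{multone}. To decide whether $\s=\ov\g$, we go through Theorem \ref{class}. There is nothing to prove if $\I$ is empty. For a Brown algebra, $\I=\{1\}$, or else $\I=\{2\}$ for the first matrix of size $3$. The listed roots other than the black simple root satisfy $|2n_1-n_2|\le1$ and $|2n_2-n_1-n_3|\le1$, respectively, so Lemma \ref{gener}(2) applies. By Lemma \ref{semicont}, it also applies in finite type whenever all black nodes are long, which includes the simply laced types. A short node adjacent to a long one has an entry $-2$ or $-3$ in its row, and cannot be black. This leaves two cases.

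\emph{Type $C_n$, with the node $n-1$ white.} Here $\g=S^2\KK^{2n}$, and
\[
\KK^{2n}=U_0\oplus\bigoplus_{s=1}^k(U_s\oplus U_s^*),
\]
where $U_s$ has degree $\epsilon_s$ and dimension $1$ or $p-1$ for $s\geq1$. If the node $n$ is black, then $p=3$ and $U_0=\KK^2$. Otherwise $U_0=0$ and $\dim U_k=1$. The simple degrees are the $\epsilon_s-\epsilon_{s+1}$, together with $\epsilon_k$ or $2\epsilon_k$, respectively. The positive components of $\g$ are $U_s\otimes U_t^*$ and $U_s\otimes U_t$ for $1\le s<t$, together with $U_s\otimes U_0$ and $S^2U_s$. The nonzero ones are minuscule, except for $S^2U_s$ with $\dim U_s=p-1$. This exception semisimplifies to the symmetric square of an odd line, which is zero.

Each minuscule component of non-simple degree is the nonzero bracket of two lower minuscule components. Indeed, $\epsilon_s-\epsilon_t=(\epsilon_s-\epsilon_{s+1})+(\epsilon_{s+1}-\epsilon_t)$. If $U_0\ne0$, use $\epsilon_s=(\epsilon_s-\epsilon_k)+\epsilon_k$, and obtain $\epsilon_s+\epsilon_t$ from $\epsilon_s$ and $\epsilon_t$. If $U_0=0$, use $\epsilon_s+\epsilon_t=(\epsilon_s-\epsilon_k)+(\epsilon_t+\epsilon_k)$ for $s\le t$ and $s<k$. So $\s=\ov\g$ by Lemma \ref{gener}(1).

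\emph{Type $F_4$, with the short end node black.} Its neighbor $j$ is white, so $p=3$, and $\g$ is the simple Lie algebra of dimension $52$. Grade $\g$ by the coefficient of $\alpha_j$. The other three nodes generate $\fsl_2\oplus\fsl_3$, which contains $e$. The components of degrees $2$ and $3$ are $S^2\KK^2\otimes\KK^3$ and $\KK^2$ as modules over this subalgebra. Since $e$ acts on $S^2\KK^2$ as $J_3$, the algebra $\ov\g$ vanishes in degree $2$. The $\wt e_k$ have degree $0$ or $1$, so $\s$ vanishes in degree $3$. But $\ov\g$ contains the odd line $\ov{J_2}$ in degree $3$.

(2) Let $\delta$ be the null root. In characteristic zero, the roots outside $\Z\delta$ are real and have multiplicity one \cite[Proposition 5.1 and Theorem 5.6]{Kac}. By Lemma \ref{semicont}, Lemma \ref{multone} therefore applies to every $\beta$ with $\widehat\beta\notin\Z\delta$.

Now let $\widehat\beta=n\delta$, say with $n>0$, and suppose that $\rr_\beta\ne0$. The module $\Lambda_\beta$ is trivial. So by \eqref{star}, a nonzero element of $\rr_\beta$ is the image of an $\lf$-invariant vector $x\in\g_{n\delta}$. By \eqref{nondeg}, there is a white node $j$ with $\Lambda:=[x,V_j^-]\ne0$. This is a minuscule submodule of $\g[\beta']$, where $\beta'=\beta-\wt\alpha_j$, and $\langle\Lambda\rangle\subseteq\rr_{\beta'}$ because $\rr$ is an ideal. If $\widehat{\beta'}=k\delta$, then $(n-k)\delta$ is a lift of $\wt\alpha_j$ of weight zero. It must then equal $\alpha_j$, which is impossible. So Lemma \ref{multone} applies to $\beta'$, and gives both $\langle\Lambda\rangle\ne0$ and $\rr_{\beta'}=0$. This is a contradiction.

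(3) The case $\beta=0$ is Lemma \ref{model}, so let $\beta>0$. The iterated bracket maps a direct sum $T$ of modules $V_{j_1}\otimes\cdots\otimes V_{j_k}$ onto $\g[\beta]$, and the image of $\ov T$ in $\ov\g_\beta$ is $\s_\beta$. Each of these modules is a direct summand of $\bigotimes_C(\KK^{p-1})^{\otimes d_C}$, with all $d_C\le\|\beta\|<p$. For $d<p$, the $GL_{p-1}$-module $(\KK^{p-1})^{\otimes d}$ is semisimple, because $\KK S_d$ is. Its simple summands have restricted highest weights, so they remain simple over $\fsl_{p-1}$ by Curtis's theorem \cite[II.3.15]{Jan}. Thus $T$ is semisimple, the surjection splits, and $\s_\beta=\ov\g_\beta$. In the same way, $\s_{-\beta}=\ov\g_{-\beta}$. These two spaces are perfectly paired, so $\rr_{\pm\beta}=0$ by Lemma \ref{radical}.
\end{proof}

The inequality $\s\ne\ov\g$ for $F_4$ was observed for two of the three possible sets $\I$ in \cite[\S4.6]{Kan}. The same argument applies to the affine diagram $F_4^{(1)}$.

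\section{Exceptional Simple Lie Superalgebras in Characteristics $3$ and $5$}

Every nilpotent element in the table in the introduction of \cite{Kan} comes from an admissible set, as does the element used there for $\mathfrak{el}(5;5)$. None of them falls under the exception in Theorem \ref{main}. So the theorem gives a Cartan matrix for all of these semisimplifications, without a dimension count.

In this section, we work out two examples with Bourbaki's numbering. The inverse of the Cartan matrix of a string has entries $\min(s,t)-st/(p-1)$. For simply laced $A$, it follows that
\begin{equation}\label{explicit}
\wt a_{jk}=a_{jk}-\sum_C\Big(\min\big(s_C(j),s_C(k)\big)+s_C(j)s_C(k)\Big).
\end{equation}

\subsection{Constructing $\g(3,6)$ from $\mathfrak e_8$}
Let $p=3$ and $\I=\{1,2,6,8\}$. The white nodes $3,4,5$ are odd and the white node $7$ is even. Formula \eqref{explicit} gives
\[
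\wt A=\begin{pmatrix}0&-1&0&0\\-1&0&-1&0\\0&-1&0&-2\\0&0&-2&1\end{pmatrix}.
\]
Doubling the last row gives the Cartan matrix of $\g(3,6)$ displayed in \cite[\S4.6]{Kan}.

\subsection{Constructing $\mathfrak{brj}_{2;5}$ from $\mathfrak e_8$}
Let $p=5$, and take the strings $(3,4,2)$ and $(6,7,8)$. The white nodes $1$ and $5$ have positions $(1,0)$ and $(2,1)$, so both are odd. Formula \eqref{explicit} gives $\wt A=\left(\begin{smallmatrix}0&2\\2&-1\end{smallmatrix}\right)$. After rescaling the rows, this is $\left(\begin{smallmatrix}0&-1\\-2&1\end{smallmatrix}\right)$, which is a Cartan matrix of $\mathfrak{brj}_{2;5}$ (cf.\ \cite{BGL} and \cite[\S2]{APS1}). Therefore:

\begin{cor}
In characteristic $5$, the semisimplification of $\mathfrak e_8$ with respect to $e_2+e_3+e_4+e_6+e_7+e_8$ is $\mathfrak{brj}_{2;5}$.
\end{cor}

\begin{rem}
The open problem in \cite[\S1]{Kan} also asks for $\mathfrak{osp}(4|2;\alpha)$, with $\alpha=2,3$ for $p=5$ and $\alpha=2$ for $p=3$. These algebras are in fact serial. The standard isomorphisms $\alpha\mapsto-1-\alpha$ and $\alpha\mapsto1/\alpha$ take $1$ to $3$ and then to $2$ in $\mathbb F_5$. So for $p=5$ both algebras are $\mathfrak{osp}_{4|2}$, which comes from $D_6$ with $\I=\{1,2,3\}$. For $p=3$, the value $\alpha=-1$ gives the Cartan matrix of $\fsl_{2|2}$, which comes from $A_5$ with $\I=\{3,5\}$.
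\end{rem}

\section{A Counterexample in Every Odd Characteristic}

In this section, we show that $\rr$ can be nonzero in a degree of size $p$.

\subsection{The Diagrams}\label{diagrams}
Let $\Gamma_p$ be the following simply laced diagram. It has three nodes $x_1,x_2,x_3$, with $x_3$ joined to $x_1$ and to $x_2$. It also has $2p-1$ disjoint paths $C_0,\dots,C_{2p-2}$, where $C_0$ has $p-2$ nodes and each of the others has $p-1$ nodes. The first node of every path is joined to $x_1$ and $x_2$, and the last node is joined to $x_3$. The set $\I=C_0$ is admissible.

When $p=3$, the path $C_0$ is a single node $c$, which is not a boundary node. Let $\Gamma_3'$ be obtained from $\Gamma_3$ by attaching a new leaf $i$ to $c$, and for this diagram take $\I=\{i\}$:
\begin{center}
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=2pt}]
\node[v,label=left:$x_1$] (x1) at (-3.2,1) {};
\node[v,label=left:$x_2$] (x2) at (-3.2,-1) {};
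\node[v,label=right:$x_3$] (x3) at (4,0) {};
\foreach \k/\y in {1/0.4,2/-0.2,3/-0.8,4/-1.4}{
  \node[v] (a\k) at (0,\y) {};
  \node[v] (b\k) at (1.4,\y) {};
  \draw (x1)--(a\k)--(b\k)--(x3);
  \draw (x2)--(a\k);}
\node[v,label=above right:$c$] (c) at (0.4,1.3) {};
\node[v,fill=black,label=right:$i$] (i) at (0.4,2.1) {};
\draw (x1)--(c)--(x3);
\draw (x2)--(c)--(i);
\draw (x1) .. controls (-2,3.4) and (3,3.6) .. (x3);
\draw (x2) .. controls (-2,-2.6) and (3,-2.8) .. (x3);
\end{tikzpicture}
\end{center}
This diagram has $13$ nodes and satisfies all the hypotheses of Kannan's conjecture. We work with $\Gamma_p$ first, and return to $\Gamma_3'$ in \S\ref{boundary}.

\subsection{The Invariant Form}
The paths generate a subalgebra $\mf=\fsl_{p-1}\oplus\fsl_p^{\oplus(2p-2)}$, whose first summand is $\lf$. Let $M_a$ and $M_a^-$ be the $\mf$-modules generated by $e_{x_a}$ and $f_{x_a}$. By Lemma \ref{levi},
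\[
M_1\cong M_2\cong\KK^{p-1}\otimes(\KK^p)^{\otimes(2p-2)},\qquad M_3\cong M_1^*.
\]
Here $e_{x_1}$ and $e_{x_2}$ are products of the vectors $v_1$, and $e_{x_3}$ is the product of the last dual basis vectors. Put $B_n=\KK^n\otimes\KK^n\otimes(\KK^n)^*$. Then
\[
W:=M_1\otimes M_2\otimes M_3=B_{p-1}\otimes\U,\qquad\text{where }\U=B_p^{\otimes(2p-2)}.
\]
The form pairs $W$ perfectly with $W^-=M_1^-\otimes M_2^-\otimes M_3^-$, factor by factor.

For $a\ne b$, define an operator $\Omega_{ab}$ on $M_a\otimes M_b$ by
\[
\big(\Omega_{ab}(u_a\otimes u_b),\,u_a'\otimes u_b'\big)=\big([u_a,u_a'],[u_b,u_b']\big)=\big([[u_a,u_a'],u_b],u_b'\big).
\]
Thus contracting $\Omega_{ab}(u_a\otimes u_b)$ with $u_a'$ gives $[[u_a,u_a'],u_b]$. On $W$, write
\[
\Omega_1=\Omega_{23},\qquad\Omega_2=\Omega_{13},\qquad\Omega_3=\Omega_{12},\qquad\Omega=\Omega_1+\Omega_2+\Omega_3 .
\]
Let $b_1,b_2,b_3:W\to\g$ send $u_1\otimes u_2\otimes u_3$ to $[[u_2,u_3],u_1]$, $[[u_3,u_1],u_2]$ and $[[u_1,u_2],u_3]$, respectively. Define $b:W^3\to\g$ by $b(w)=\sum b_k(w_k)$, and define $b^-:(W^-)^3\to\g$ in the same way. The image $G$ of $b$ is the sum of the root spaces in which each $\alpha_{x_a}$ has coefficient $1$. Formulas of the following kind go back to Schechtman and Varchenko \cite{SV}.

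\begin{lem}\label{form}
We have $(b(w),b^-(w'))=\sum_k(\phi(w)_k,w'_k)$, where $\phi:W^3\to W^3$ is given by
\[
\phi(w)_k=\Omega_k\big(\Omega w_k-\Omega_1w_1-\Omega_2w_2-\Omega_3w_3\big).
\]
In particular, $\phi(w)$ depends only on $b(w)$.
\end{lem}

\begin{proof}
By cyclic symmetry, it suffices to pair $b(w)$ with $[[u_1',u_2'],u_3']$. Let $\mu:M_1\otimes M_2\to\g$ be the bracket, and let $\partial:W\to M_1\otimes M_2$ be contraction with $u_3'$. Since $[M_a,M_b^-]=0$ for $a\neq b$, the Jacobi identity gives
\[
[b_k(w_k),u_3']=\mu\partial\,\Omega_kw_k\quad(k=1,2),\qquad [b_3(w_3),u_3']=-\mu\partial(\Omega_1+\Omega_2)w_3 .
\]
In the same way, $(\mu(y),[u_1',u_2'])=(\Omega_{12}y,u_1'\otimes u_2')$ for $y\in M_1\otimes M_2$. Substituting these into
\[
(b(w),[[u_1',u_2'],u_3'])=-([b(w),u_3'],[u_1',u_2'])
\]
gives $(\phi(w)_3,u_1'\otimes u_2'\otimes u_3')$.
\end{proof}

On $B_n$, let $P$ exchange the first two factors. For $a=1,2$, let $K_{a3}$ contract the factors $a$ and $3$ and then insert $\sum_sv_s\otimes v_s^*$ in their place. Put
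\[
\omega_{12}=P-1,\qquad\omega_{13}=-K_{13},\qquad\omega_{23}=-K_{23}.
\]

\begin{lem}\label{casimir}
We have $\Omega_{ab}=a_{x_ax_b}+\sum_{t=0}^{2p-2}\omega_{ab}^{(t)}$, where $\omega_{ab}^{(t)}$ acts on the factor $B_n$ belonging to the path $C_t$.
\end{lem}

\begin{proof}
Take $a<b$. Both sides commute with $\mf$, so they define $\mf$-module maps $M_a\otimes M_a^-\to\End(M_b)$. By Lemma \ref{levi}, it suffices to compare them at $e_{x_a}\otimes f_{x_a}$, where the left-hand side gives $\ad h_{x_a}$. Consider a product of basis vectors in $M_b$. The eigenvalue of $h_{x_a}$ on it is $a_{x_ax_b}$, minus the number of paths whose first node occurs in its degree. For $b=2$, these are the paths whose factor is $v_s$ with $s>1$. For $b=3$, they are the paths whose factor is $v_1^*$. The right-hand side gives the same result, because contracting the first factor with $v_1^*$ sends
\[
(P-1)(v_1\otimes v_s)\mapsto(\delta_{s1}-1)v_s,\qquad -K_{a3}(v_1\otimes v_s^*)\mapsto-\delta_{s1}v_s^* .\qedhere
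\]
\end{proof}

\subsection{An Element of the Radical}
Define $\fsl_n$-module maps $\iota_1,\iota_2:\KK^n\to B_n$ by
\[
\iota_1(v)=\sum_sv\otimes v_s\otimes v_s^*,\qquad \iota_2(v)=\sum_sv_s\otimes v\otimes v_s^* .
\]
The operators $\omega_{ab}$ act on the span of $\iota_1,\iota_2$ by composition, with matrices
\begin{equation}\label{matrices}
\omega_{23}=\begin{pmatrix}-n&-1\\0&0\end{pmatrix},\quad
\omega_{13}=\begin{pmatrix}0&0\\-1&-n\end{pmatrix},\quad
\omega_{12}=\begin{pmatrix}-1&1\\1&-1\end{pmatrix}.
\end{equation}
Let $R_n\subset B_n$ be the common kernel of the two contractions $B_n\to\KK^n$. It is stable under $P$ and is killed by $K_{13}$ and $K_{23}$. The composites of the two contractions with $\iota_1,\iota_2$ form the matrix $\left(\begin{smallmatrix}n&1\\1&n\end{smallmatrix}\right)$. This matrix is invertible for $n=p$ and singular for $n=p-1$.

\emph{The white paths.} For $n=p$, we have $B_p=\iota_1(\KK^p)\oplus\iota_2(\KK^p)\oplus R_p$. So the plane $D$ spanned by $\iota_1(v_1)$ and $\iota_2(v_1)$ has a complement stable under the $\omega_{ab}$. On $D$,
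\[
\omega_{23}=-\E,\qquad\omega_{13}=-\F,\qquad\omega_{12}=\E+\F-1,
\]
where $\E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\F=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ generate an auxiliary copy of $\fsl_2$. We let this Lie algebra act on $U=D^{\otimes(2p-2)}\subset\U$ in the usual way, so that $\E^p=0$. There is a projection $\U\to U$ commuting with all $\omega_{ab}^{(t)}$.

\begin{lem}\label{steinberg}
There is a vector $u\in U$ such that $u_0=\E u$ is nonzero and $\E u_0=\F u_0=0$.
\end{lem}

\begin{proof}
The symmetric tensors in $D^{\otimes(p-1)}$ form the self-dual Steinberg module $\mathrm{St}$, on which $\E$ acts as a Jordan block of size $p$. So $U$ contains $\mathrm{St}\otimes\mathrm{St}\cong\End(\mathrm{St})$. Identify $\mathrm{St}$ with $\KK[y]/(y^p)$, with $\E$ acting as multiplication by $y$. Take $u=-d/dy$. Then $u_0=[y,u]$ is the identity operator, which is invariant.
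\end{proof}

\emph{The black path.} Put $V=\KK^{p-1}$, $B=B_{p-1}$, $R=R_{p-1}$ and $\iota=\iota_1+\iota_2$. Write $R=R^+\oplus R^-$ for the decomposition into eigenspaces of $P$. Since $n+1=0$ in $\KK$, the injective map $\iota$ takes values in $R^+$. Moreover,
\begin{equation}\label{iotazero}
\ov\iota=0.
\end{equation}
Indeed, let $\kappa:B\to V$ contract the last two factors. Both $\ov B$ and $\ov V$ are lines, and $\kappa\iota_2=1$, so $\ov\kappa$ is an isomorphism. But $\kappa\iota=0$.

We have $a_{x_1x_3}=a_{x_2x_3}=-1$, $a_{x_1x_2}=0$, and $-(2p-2)=2$ in $\KK$. So Lemma \ref{casimir} shows that, on $B\otimes U$,
\begin{equation}\label{omegas}
\Omega_1=\theta_1-\E,\qquad\Omega_2=\theta_2-\F,\qquad\Omega_3=\theta_3+\E+\F,
\end{equation}
where $\theta_1=\omega_{23}-1$, $\theta_2=\omega_{13}-1$ and $\theta_3=\omega_{12}+2$ act on $B$. By \eqref{matrices} with $n=-1$,
\begin{equation}\label{thetas}
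\theta_1\iota_1=0,\qquad\theta_2\iota_1=-\iota,\qquad\theta_3\iota_1=\iota .
\end{equation}
On $R^+$, the operators $\theta_1,\theta_2,\theta_3$ are the scalars $-1,-1,2$.

Now define an $\lf$-module map
\[
\xi:V\to W^3,\qquad\xi(v)=(\iota_1(v)\otimes u,\,0,\,0).
\]
By \eqref{omegas} and \eqref{thetas}, $\Omega$ kills $\iota_1(v)\otimes u$, and $\Omega_1$ sends it to $-\iota_1(v)\otimes u_0$. Hence $\phi(\xi(v))_k=\Omega_k(\iota_1(v)\otimes u_0)$. Since $u_0$ is invariant, this says
\begin{equation}\label{key}
\phi(\xi(v))=\big(0,\ -\iota(v)\otimes u_0,\ \iota(v)\otimes u_0\big).
\end{equation}

\begin{lem}\label{split}
The map $b\xi:V\to G$ is a split injection of $\lf$-modules.
\end{lem}

\begin{proof}
Let $G'=b((R\otimes\U)^3)$. Since $B/R$ embeds in $V\oplus V$, the $\lf$-module $G/G'$ is semisimple. So it suffices to show that $b\xi(v)\notin G'$ for $v\neq0$.

Suppose that $b\xi(v)=b(w)$ with $w\in(R\otimes\U)^3$. Then $\phi(w)=\phi(\xi(v))$ by Lemma \ref{form}. The projection $R\otimes\U\to R^+\otimes U$ commutes with the $\Omega_k$ and fixes the components of \eqref{key}. So there is also a solution of $\phi(w)=\phi(\xi(v))$ with $w\in(R^+\otimes U)^3$. On $R^+\otimes U$, we have
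\[
\Omega_1=-1-\E,\qquad\Omega_2=-1-\F,\qquad\Omega_3=2+\E+\F,\qquad\Omega=0.
\]
Therefore $\phi(w)=-(\Omega_1y,\Omega_2y,\Omega_3y)$, where $y=\sum\Omega_kw_k$. The first component of \eqref{key} is zero and $1+\E$ is invertible, so $y=0$. Then $\phi(w)=0$, which contradicts $\iota(v)\otimes u_0\ne0$.
\end{proof}

\begin{lem}\label{element}
For $\Gamma_p$, the ideal $\rr$ contains an element $\rho\neq0$, of a degree of size $p$, such that $[z,\rho]=-\rho$ for some $z\in\s_0$.
\end{lem}

\begin{proof}
The module $G$ is a direct summand of $\g$. So by Lemma \ref{split}, the image of $\ov{b\xi}$ is a line $\KK\rho\subset\ov\g$. All vectors of $U$ have the same weight for the white paths, so $\rho$ is homogeneous. Its degree $\beta$ has size $1+1+(p-2)=p$. If $y$ is the first node of $C_1$, then $z_y=h_y$ acts on $\rho$ as it does on $v_1$, that is, by $-1$.

The module $M_a$ is a direct sum of copies of $V_{x_a}$, obtained from $V_{x_a}$ by bracketing with generators of the white paths. These generators commute with $\lf$, so $\ov{M_a}\subseteq\s$. Hence the image of $\ov b$ lies in $\s$, and $\rho\in\s_\beta$.

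On the other hand, $\s_{-\beta}$ is spanned by Lie monomials in the $\wt f_j$ in which each $\wt f_{x_a}$ occurs once. The other generators lie in $\ov\mf$, which preserves each $\ov{M_a^-}$. By the Jacobi identity, $\s_{-\beta}$ therefore lies in the image of $\ov{b^-}$. The formula in Lemma \ref{form} is an identity of morphisms in $\Rep\bal_p$, so it also holds in $\Ver_p$. By \eqref{key} and \eqref{iotazero}, we have $\ov{\phi\xi}=0$. Thus $(\rho,\s_{-\beta})=0$, and $\rho\in\rr$ by Lemma \ref{radical}.
\end{proof}

\subsection{Boundary Nodes in Characteristic $3$}\label{boundary}

\begin{lem}\label{element2}
The conclusion of Lemma \ref{element} also holds for $\Gamma_3'$.
\end{lem}

\begin{proof}
Replace $C_0$ by the path $(c,i)$ in the definition of $\mf$. All three $x_a$ are joined to its first node, so the first tensor factor of each $M_a$ is now $\KK^3$. The computation in Lemma \ref{casimir} shows that this path contributes $P_{ab}-1$ to every $\Omega_{ab}$, where $P_{ab}$ exchanges the factors $a$ and $b$. The other contributions are unchanged.

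As a module over $\lf=\fsl_2$, we have $\KK^3=\KK v_1\oplus H$, where $H$ is spanned by $v_2$ and $v_3$. Restrict $W$, $W^-$ and $G$ to the degrees in which $\alpha_c$ has coefficient $\pm3$. This replaces $W$ by $H^{\otimes3}\otimes\U$. Identify the third copy of $H$ with $H^*$ using an invariant symplectic form, so that $H^{\otimes3}=B_2$. Then $1-P_{a3}=K_{a3}$ for $a=1,2$, since both are twice the projection onto the invariant line in the factors $a$ and $3$. So the operators $\Omega_k$ are the same as for $\Gamma_3$. Equations \eqref{iotazero} and \eqref{key} and Lemma \ref{split} therefore hold as stated.

The proof of Lemma \ref{element} also goes through, with one addition. To see that $\ov{M_a}\subseteq\s$, note that the bracket maps $V_c\otimes\KK e_{x_a}$ isomorphically onto a copy of $H$ in $M_a$. The module $M_a$ is generated from this copy and $e_{x_a}$ by the paths $C_1,\dots,C_4$. The degree of $\rho$ contains $\wt\alpha_c$ three times, so it has size $3$.
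\end{proof}

We have shown that the natural map $\s\to\g(\wt A)^{(1)}$ is not injective. The next lemma rules out any other isomorphism.

\begin{lem}\label{abstract}
Let $\wt A$ be a symmetric matrix whose diagram is connected and has at least two nodes. If $\mathfrak a$ is a model of $\wt A$ and $\rr(\mathfrak a)$ is not central, then $\mathfrak a$ is not isomorphic to $\mathfrak k=\g(\wt A)^{(1)}$, even if the $\wt Q$-gradings are ignored.
\end{lem}

\begin{proof}
If $\mathfrak k$ is finite-dimensional, compare dimensions. Otherwise, $\rr(\mathfrak a)$ is a noncentral ideal of infinite codimension. So it suffices to show that every noncentral ideal $I$ of $\mathfrak k$ has finite codimension.

Grade $\mathfrak k$ by height. Its center $\mathfrak c$ lies in the Cartan subalgebra, by \eqref{nondeg}. We claim that a homogeneous element outside $\mathfrak c$ generates $\mathfrak k$ as an ideal. If its height is nonzero, then by \eqref{nondeg} the ideal contains a nonzero element of height $\pm1$, and so it contains some $h_j$. This is not central, since row $j$ of $\wt A$ is nonzero. A noncentral element of height zero gives $e_k$, $f_k$ and $h_k$ for some $k$. By connectedness, we then get all the generators.

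Now work in $\mathfrak k/\mathfrak c$, and choose a nonzero element $x$ in the image of $I$. Let $r$ be the difference between the heights of its top and bottom components. By the claim, any homogeneous $y$ is obtained from the top component of $x$ by a homogeneous polynomial in adjoint operators. Applying the same polynomial to $x$ shows that $y$ is congruent modulo $I$ to a sum of elements whose heights are lower by at least $1$ and at most $r$. The bottom component gives the corresponding statement for higher heights. So $\mathfrak k/(I+\mathfrak c)$ is spanned by the heights between $-r$ and $r$, and it is finite-dimensional.
\end{proof}

\begin{thm}\label{counter}
Let $A$ be the simply laced Cartan matrix of $\Gamma_p$ for any odd prime $p$, or of $\Gamma_3'$ for $p=3$. The kernel of $\s\to\g(\wt A)^{(1)}$ contains a noncentral element in a degree of size $p$. Neither $\s$ nor its quotient by the cubes is isomorphic to $\g(\wt A)^{(1)}$. In particular, Kannan's conjecture is false, and the bound in Theorem \ref{main}(3) is optimal for every odd $p$.
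\end{thm}

\begin{proof}
The first claim is given by Lemmas \ref{element} and \ref{element2}. Since the cubes are central and $[z,\rho]=-\rho$, the image of $\rho$ modulo the cubes is still nonzero and noncentral. The matrix $\wt A$ is symmetric. Its off-diagonal entries agree with those of $A$, except between two of the nodes $x_a$ of $\Gamma_p$. Those nodes remain connected through the white paths, so the diagram of $\wt A$ is connected. Lemma \ref{abstract} now applies to both models.
\end{proof}

\subsection{Some Remarks}
The argument only involves degrees supported on the given diagram. So $\rr\neq0$ for every larger diagram that contains one of ours as an induced subdiagram, provided that no further black node is adjacent to it.

We do not know whether $13$ is the smallest possible number of nodes for $p=3$, or whether $\rr$ can be nonzero for a hyperbolic diagram such as $E_{10}$. By Lemma \ref{multone} and Theorem \ref{main}(3), any further counterexample must occur in a degree $\beta$ of size at least $p$ for which $\widehat\beta$ is a root of multiplicity at least two.

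\end{document}
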